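\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\HDA}{\mathbf{HDA}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Homotopy theory of higher-dimensional automata}
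\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A higher-dimensional automaton with a set of observable states determines a flow, made of the spaces of directed paths between these states. We identify the resulting homotopy theory when automata may be subdivided indefinitely. It is equivalent, as an $\infty$-category, to the homotopy theory of flows over one explicit flow built from the braid groups. So the flow, together with the braids traced by concurrent actions, is a complete invariant, and every value of this invariant occurs. In particular, a flow comes from such an automaton if and only if the homotopy classes of its execution paths admit a positive additive dyadic duration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Higher-dimensional automata \cite{Pratt,vG} are labelled precubical sets, in which a $k$-cube stands for $k$ actions running together. Their spaces of directed paths, with concatenation, are the basic invariants of the geometric theory of concurrency \cite{DAT}. Flows, which are small semicategories enriched in spaces, provide a model category for these invariants \cite{model3}. Moore flows connect it by Quillen equivalences to multipointed $d$-spaces \cite{Moore1,Moore2}.

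These three models are globular, and much less is known about their relation to automata. A precubical set has an associated flow with the expected path spaces \cite{cubglob}. Every connected finite complex is, up to homotopy, a component of such a path space \cite{ZPV}. Some globular complexes have no homotopy invariant length function, whereas all precubical sets have one \cite{clocks}. Finally, Paliga and Ziemia\'nski \cite{PZ} identified the path space of the final precubical set with the configuration space of the plane, and deduced new invariants of precubical sets. To our knowledge, three questions have remained open. Which flows come from automata? Which maps of flows do? What does the flow forget?

We answer them for automata up to subdivision. A \emph{dyadic automaton} is a sequence of labelled precubical sets $K_n$ with maps $\sd K_n\to K_{n+1}$, where $\sd$ cuts every edge in two, together with a set of vertices called observable. An ordinary automaton is the case $K_{n+1}=\sd K_n$. A map is a \emph{weak equivalence} if it is bijective on observable states and induces weak homotopy equivalences on the spaces of directed paths between them. The final dyadic automaton has a flow $\Br$ with one state. Each of its path components is the classifying space of a colimit of coloured braid groups under doubling of strands.

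\begin{thm}[Theorem~\ref{main}]
The directed path functor $\Phi:\HDA\to\Flow/\Br$, from dyadic automata to flows over $\Br$, induces an equivalence between the $\infty$-categories obtained by inverting the weak equivalences.
\end{thm}

The homotopy theory of automata is therefore presented by a combinatorial model category. The map to the configuration space from \cite{PZ} is, after subdivision, exactly what the flow forgets. Two automata are linked by a zigzag of weak equivalences if and only if their flows are weakly equivalent over $\Br$. The length obstruction of \cite{clocks} is the only obstruction to realizing a flow (Corollary~\ref{clock}). In particular every loop-free flow with finitely many states is realized, whatever its path spaces and its composition law.

The theorem fails without unbounded subdivision, because the path components of a single precubical set have finite-dimensional homotopy types. We do not prove that a finite flow can be realized by a finite precubical set, or that a zigzag between finite automata can be chosen to consist of finite automata.

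The main difficulty is that cubes cannot be attached as freely as globes: filling a sphere of paths with cubes also creates paths between intermediate states. We build an inverse of $\Phi$ by a nerve construction instead. A state of this nerve is a state of the flow together with a \emph{buffer} of actions already performed. To contract a family of executions, we delay a small piece of an early action until the very end. No piece can be chosen continuously over the whole family. After enough subdivision, however, a counting argument gives at each parameter at least one piece that can be delayed.

\subsection*{Outline of the paper}

\begin{itemize}
\item Section~\ref{s-cub} recalls cube chains and their relation to braids.
\item Section~\ref{s-aut} defines dyadic automata and the flow $\Br$.
\item Section~\ref{s-tri} compares directed paths with the rigidification of a triangulation.
\item Section~\ref{s-nerve} defines the buffered nerve.
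\item Section~\ref{s-contr} contains the delay argument.
\item Section~\ref{s-path} deduces the homotopy type of the path spaces of a buffered nerve.
\item Section~\ref{s-main} proves the main theorem and its consequences.
\end{itemize}

\subsection*{Notations, conventions and prerequisites}

Spaces are $\Delta$-generated. $\Flow$ has its q-model structure \cite[Section~10]{Moore1}. All flows are fibrant, and the weak equivalences are the maps that are bijective on states and weak homotopy equivalences on path spaces. We refer to \cite{HTT} for quasi-categories.

\begin{itemize}
\item A category is identified with its nerve, and $\star$ is the join.
\item A \emph{simplicial flow} is a small semicategory enriched in simplicial sets. It is a \emph{Kan flow} if its path spaces are Kan complexes. Weak equivalences are defined as for flows.
\item $X^+$ is obtained from $X$ by adding identities. $X|_A$ is the full subflow on a set of states $A$.
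\item $\N$ is the homotopy coherent nerve and $\C$ is its left adjoint. The counit $\C\N(X^+)\to X^+$ is a weak equivalence on mapping spaces for every Kan flow $X$ \cite[Theorem~2.2.0.1]{HTT}.
\end{itemize}

\subsection*{History and informal comments}

Describing a process as a category over a monoid of durations is an idea of Lawvere, developed in \cite{BF}. Here $\Br$ plays the role of this monoid. Several tools are borrowed. Cube chains are due to Ziemia\'nski \cite{Z2}. Proposition~\ref{chi} is a simplicial variant of the comparison in \cite{cubglob}. The category $\U$ is Quillen's bracket construction, as used in \cite{RWW}. Buffers come from the free cocartesian fibration \cite{GHN}. The coordinates $(\xi,\eta)$ of Section~\ref{s-contr} are the usual embedding of the Salvetti complex \cite{Sal} in the configuration space.

\section{Reminder about precubical sets}\label{s-cub}

Fix a nonempty set $\Sigma$ of actions. Let $Z$ be the precubical set whose $k$-cubes are the words of length $k$, the two $i$-th faces deleting the $i$-th letter. From now on, \emph{precubical set} means precubical set over $Z$. The coordinates of a cube are totally ordered, and precubical maps respect this order. The subdivision $\sd L$ cuts each $k$-cube of $L$ into $2^k$ cubes carrying the same word. It has the same realization as $L$.

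A \emph{directed path} of $L$ is a map $[0,r]\to|L|$, with $r>0$, which is a finite concatenation of coordinatewise nondecreasing paths in cubes.

\begin{nota}
$\P L(a,b)$ is the singular complex of the space of nonconstant directed paths from $a$ to $b$, with $r$ variable. Moore concatenation is strictly associative. The $L^1$-length is locally constant on $\P L(a,b)$ \cite{Raussen}.
\end{nota}

\begin{defn}
For a nonempty finite poset $O$, let
\[G(O)=\{q\in[0,1]^O\mid e<e'\text{ and }q_{e'}>0\text{ imply }q_e=1\}.\]
This is a union of faces of $[0,1]^O$. A \emph{schedule} is a precubical set obtained from some $G(O)$ by labelling $O$ and by ordering the coordinates of the cubes compatibly with faces. The elements of $O$ are its \emph{wires}. Its points are ordered coordinatewise, and it is bipointed by its extreme vertices $0$ and $1$.
\end{defn}

The subdivision of a schedule is a schedule, each wire being replaced by a chain of two wires.

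\begin{lem}\label{convex}
If $q<q'$ in a schedule $G$, then $\P G(q,q')$ is contractible.
\end{lem}

\begin{proof}
We may parametrize paths by $[0,1]$. Raising the coordinates one at a time along a linear extension of $O$ gives a path $\gamma_0$. The set $G(O)$ is closed under coordinatewise maximum. For $\tau\in[0,1]$, the formulas $\max(\gamma(s),\gamma_0(\tau s))$ and $\max(\gamma(\tau s),\gamma_0(s))$ join the identity and the constant map to $\gamma\mapsto\max(\gamma,\gamma_0)$.
\end{proof}

A \emph{necklace} is a nonempty finite sequence of cubes of positive dimension, each glued by its final vertex to the initial vertex of the next. It is a schedule. A \emph{cube chain} from $a$ to $b$ is a bipointed map from a necklace $\ell$ to $(L,a,b)$. Cube chains and bipointed maps over $L$ form a category $\Ch(L;a,b)$. A map of cube chains is injective and identifies their sets of wires.

\begin{thm}[{\cite[Theorem~7.6 and its proof]{Z2}}]\label{chains}
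For all vertices $a,b$ of a precubical set $L$, the canonical maps
\[\Ch(L;a,b)\longleftarrow\hocolim_{\ell\in\Ch(L;a,b)}\P\ell(0,1)\longrightarrow\P L(a,b)\]
are weak equivalences.
\end{thm}

The homotopy colimit is formed in \cite{Z2} with unit speed paths. This makes no difference, by naturalization \cite{Raussen}.

\begin{lem}\label{carried}
Suppose that each simplex $\ell_0\to\dots\to\ell_p$ of $\Ch(L;a,b)$ is given a $p$-simplex of $\P\ell_p(0,1)$, compatibly with the simplicial operators. Then the induced map $\zeta:\Ch(L;a,b)\to\P L(a,b)$ is a weak equivalence.
\end{lem}

\begin{proof}
The homotopy colimit is built from the pieces $\Delta^p\times\P\ell_0(0,1)$. Consider its canonical map to $\P L(a,b)$, and the composite of its projection with $\zeta$. On each piece both maps lift to $\P\ell_p(0,1)$, compatibly with faces. This Kan complex is contractible, so the two maps are homotopic by induction on $p$.
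\end{proof}

\begin{thm}[{\cite[Theorem~1.1]{PZ}}]\label{braids}
If $\Sigma$ is a singleton, the space of directed loops of length $N$ in $Z$ is homotopy equivalent to the space of unordered configurations of $N$ points in the plane.
\end{thm}

This space is aspherical, and its fundamental group is the braid group. The strands of a braid are the wires: the necklace with a single square, in position $i$, gives the $i$-th Artin generator. Concatenation juxtaposes braids. For general $\Sigma$, the cube chain category of $Z$ is the covering obtained by colouring the wires.

\section{Dyadic automata}\label{s-aut}

\begin{defn}
A \emph{tower} $K$ is a sequence of precubical sets $(K_n)_{n\geq0}$ with maps $\sd K_n\to K_{n+1}$. The cubes of $K_n$ have \emph{level} $n$ and are given side $2^{-n}$. The set of vertices of $K$ is the colimit of those of the $K_n$. These vertices are the states of a Kan flow $\P K$, with
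\[\P K(a,b)=\varinjlim_n\P K_n(a,b).\]
\end{defn}

A precubical set $L$ gives the tower $(L,\sd L,\sd^2L,\dots)$. Towers form a presheaf category. Hence every tower is a filtered colimit of towers which, from some level on, are the successive subdivisions of a finite precubical set.

\begin{defn}
A \emph{dyadic automaton} is a pair $(K,A)$, where $K$ is a tower and $A$ is a set of vertices of $K$. A map $(K,A)\to(K',A')$ is a map of towers taking $A$ into $A'$. It is a \emph{weak equivalence} if $\P K|_A\to\P K'|_{A'}$ is one. This category is denoted by $\HDA$.
\end{defn}

For instance, the inclusion of $(\varnothing,\sd L,\sd^2L,\dots)$ in the tower of $L$ is a weak equivalence for any choice of $A$. In this sense subdivision is inverted.

The final tower $\mathbf Z=(Z,Z,\dots)$ has one vertex. Let $\BB$ be the fundamental groupoid of $\P\mathbf Z$, with a unit object $\varnothing$ of length $0$ adjoined. Concatenation makes it a strict monoidal groupoid. We write this product by juxtaposition, and an object also denotes its identity.

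\begin{nota}
$B$ is the Kan flow with one state and path space $\BB\setminus\{\varnothing\}$. Its realization $\Br=|B|$ is the \emph{braid flow}. The functor $\Phi:\HDA\to\Flow/\Br$ takes $(K,A)$ to the realization of $\P K|_A\to\P\mathbf Z\to B$.
\end{nota}

A subdivided square is a $2\times2$ grid, so passing from one level to the next doubles each strand of a braid. This gives the description of $\Br$ in the introduction.

\begin{prop}\label{B}\leavevmode
\begin{enumerate}
\item The map $\P\mathbf Z\to B$ is a weak equivalence.
\item The product $\BB\times\BB\to\BB$ is faithful.
\item If $f:\alpha\mu\to\alpha\mu'$ and $g:\mu\nu\to\mu'\nu$ satisfy $f\nu=\alpha g$, then $f=\alpha g_0$ for some $g_0:\mu\to\mu'$.
\end{enumerate}
\end{prop}

\begin{proof}
A filtered colimit of $1$-types is a $1$-type, so (1) follows from Theorem~\ref{braids}. An equation in $\BB$ already holds between coloured braids at some level. A braid is recovered from a juxtaposition by deleting the other strands, which gives (2). Deleting the strands of $\nu$ gives (3).
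\end{proof}

\begin{nota}
The category $\U$ has the objects of $\BB$. A map $\alpha\to\alpha'$ is a class $[\mu,h]$ of pairs with $h:\alpha\mu\to\alpha'$ in $\BB$. Here $(\mu,h)\sim(\mu',h')$ if $h=h'\circ(\alpha g)$ for some $g:\mu\to\mu'$. Composition is $[\nu,k]\circ[\mu,h]=[\mu\nu,k\circ(h\nu)]$.
\end{nota}

\begin{lem}\label{monic}
The object $\varnothing$ is initial in $\U$, the isomorphisms of $\U$ are the maps of $\BB$, and every map of $\U$ is a monomorphism.
\end{lem}

\begin{proof}
The first claim is immediate, and the second follows from additivity of length. Suppose that $[\nu,k]$ coequalizes $[\mu,h]$ and $[\mu',h']$. Then $(h'^{-1}\circ h)\nu=\alpha g$ for some $g$. Proposition~\ref{B}(3) gives $[\mu,h]=[\mu',h']$.
\end{proof}

\section{Triangulation of a tower}\label{s-tri}

Let $D$ be the poset of dyadic numbers in $[0,1]$. For a precubical set $L$, let $TL$ be the simplicial set obtained by gluing one copy of $D^k$ for each $k$-cube. Then $T\sd L\subset TL$. For a tower $K$, let $TK$ be the colimit of
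\begin{equation}\label{zig}
TK_0\supset T\sd K_0\longrightarrow TK_1\supset T\sd K_1\longrightarrow\cdots.
\end{equation}

There is a natural simplicial functor $\chi:\C TK\to(\P K)^+$, defined as follows. Consider a simplex $q_0\leq\dots\leq q_m$ in a cube. A vertex of $\C\Delta^m(i,j)$ is a subset $S\subset\{i,\dots,j\}$ containing $i$ and $j$. Send it to the broken line through the points $q_s$ for $s\in S$, run at unit $L^1$-speed, or to the identity if $q_i=q_j$. The unit speed directed paths from $q_i$ to $q_j$ in the cube form a convex set, so we can extend affinely to higher simplices. This respects concatenation, simplicial operators and passage to subcubes.

\begin{defn}
Let $\cB=\N(B^+)$. A \emph{cocycle} on a simplicial set $Y$ is a map $\pi:Y\to\cB$. It assigns an object $\pi(f)$ of $\BB$ to each edge, and an isomorphism $\pi(f_{01})\pi(f_{12})\to\pi(f_{02})$ to each $2$-simplex. These data are trivial on degenerate simplices and associative on $3$-simplices. We omit these structure isomorphisms from formulas.
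\end{defn}

A cocycle is adjoint to a functor $\C Y\to B^+$. Let $\C_{>0}Y$ be the inverse image of $B$. It is the simplicial flow over $B$ formed by the components of positive length. The composite $\C TK\to(\P K)^+\to B^+$ defines a cocycle $\kappa$ on $TK$. In a cube, $\kappa(q,q')$ is the image of the straight line from $q$ to $q'$.

\begin{prop}\label{chi}
The map $\chi:\C_{>0}TK\to\P K$ is a weak equivalence over $B$.
\end{prop}

\begin{proof}
Define $T^rL\subset TL$ by using only the multiples of $2^{-r}$ in $D$. The inclusion $T^0\sd^rL\subset T^rL$ is a categorical equivalence. Indeed, for a cube it is a power of a spine inclusion, and both sides preserve colimits and monomorphisms. By two-out-of-three and passage to the union over $r$, the inclusion $T\sd L\subset TL$ is a categorical equivalence too. So the $n$-th partial colimit of \eqref{zig} is categorically equivalent to $TK_n$. Since $\C$ preserves filtered colimits, it suffices to treat the map $\C_{>0}T^0L(a,b)\to\P L(a,b)$ for vertices $a,b$ of a precubical set $L$.

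By \cite[Section~4]{DS}, an $m$-simplex of a mapping space of $\C S$ has a unique expression as a string of nondegenerate simplices of $S$, with a flag of $m+1$ sets of vertices that starts with the joints and ends with all vertices. A nondegenerate simplex of $T^0L$ is a cube of $L$ with a strict chain of vertices from its initial vertex to its final vertex. Therefore, naturally in $L$, an $m$-simplex of $\C_{>0}T^0L(a,b)$ is a cube chain together with data depending only on its necklace.

It follows that the functor $\ell\mapsto\C T^0\ell(0,1)_m$ on $\Ch(L;a,b)$ is a sum of representable functors, indexed by $\C_{>0}T^0L(a,b)_m$. Hence
\[\hocolim_\ell\C T^0\ell(0,1)\longrightarrow\C_{>0}T^0L(a,b)\]
is a weak equivalence. Each $\C T^0\ell(0,1)$ is weakly contractible, since $T^0\ell$ is a string of Boolean lattices. Lemma~\ref{convex} and Theorem~\ref{chains} finish the proof.
\end{proof}

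\section{The buffered nerve}\label{s-nerve}

\begin{defn}
Let $\pi$ be a cocycle on $Y$. The \emph{buffered nerve} $RY$ is the tower whose $k$-cubes of level $n$ are the tuples $(z,\varphi,\beta,h)$ consisting of:
\begin{itemize}
\item a $k$-cube $z$ of level $n$ of $\mathbf Z$, which determines $\kappa$ on $D^k$;
\item a simplicial map $\varphi:D^k\to Y$, with edges $\varphi_{qq'}$;
\item objects $\beta_q$ of $\BB$, for $q\in D^k$;
\item isomorphisms $h_{qq'}:\beta_q\,\kappa(q,q')\to\pi(\varphi_{qq'})\,\beta_{q'}$, for $q\leq q'$.
\end{itemize}
We require $h_{qq}=\id$ and, for $q\leq q'\leq q''$,
\[h_{qq''}=\big(\pi(\varphi_{qq'})\,h_{q'q''}\big)\circ\big(h_{qq'}\,\kappa(q',q'')\big).\]
Faces and transition maps are given by restriction. For a vertex $y$ of $Y$, we write $\bar y$ for the vertex $(y,\varnothing)$ of $RY$.
\end{defn}

Informally, performed actions enter the buffer $\beta$ at the back. An edge $f$ of $Y$ can be taken by removing $\pi(f)$ from the front.

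The maps $\varphi$ assemble into a map $\epsilon:TRY\to Y$. The data $(\beta,h)$ form a pseudonatural transformation from $\pi\epsilon$ to $\kappa$. They therefore define a homotopy $TRY\times\Delta^1\to\cB$, with diagonal edges $\pi(\varphi_{qq'})\beta_{q'}$. In particular, $\epsilon$ preserves the length of paths between vertices with empty buffer.

Let $\widehat Y=Y\times_{\cB}\cB^{\Delta^1}$, formed using the source map, with the cocycle given by the target map. The homotopy above and the degenerate edges give natural maps over $\cB$,
\begin{equation}\label{hat}
TRY\longrightarrow\widehat Y\longleftarrow Y,
\end{equation}
under which $\bar y$ and $y$ have the same image.

\begin{lem}\label{comma}
If $Y$ is a quasi-category, the inclusion $Y\to\widehat Y$ and the projection $\widehat Y\to Y$ induce weak equivalences on the mapping spaces between vertices of $Y$.
\end{lem}

\begin{proof}
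The map $\min:\Delta^1\times\Delta^1\to\Delta^1$ gives a homotopy from $\widehat Y\to Y\to\widehat Y$ to the identity. It lies over $Y$ and is constant on $Y$. So the inclusion is left adjoint to the projection, with identity unit.
\end{proof}

\section{An initial object gives contractible path spaces}\label{s-contr}

In this section $Y$ is a quasi-category with a cocycle $\pi$, the vertex $x$ is an initial object of $Y$, and $y$ is a vertex such that the edges $x\to y$ have positive length. Our aim is Theorem~\ref{contr}: the space $\P RY(\bar x,\bar y)$ is weakly contractible.

The trivial fibration $Y_{x/}\to Y$ has a section taking $x$ to its degenerate edge. This section is a map $c:\Delta^0\star Y\to Y$ extending the identity. For a vertex $v$, let $u(v)=\pi(c(\Delta^0\star v))$. For an edge $f:v\to v'$, the $2$-simplex $c(\Delta^0\star f)$ gives an isomorphism $u(v)\pi(f)\to u(v')$. We obtain a simplicial map $u:Y\to\U$ with $u(x)=\varnothing$. Put
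\[\omega=u(y),\qquad\wt Y=Y\times_{\U}(\U/\omega).\]
Let $\wt x$ be the unique vertex over $x$, and let $\wt y=(y,\id)$. A simplex of $\wt Y$ is a simplex of $Y$ with a map $u(v)\to\omega$, where $v$ is its last vertex. So $c$ lifts to $\wt c:\Delta^0\star\wt Y\to\wt Y$. By Lemma~\ref{monic}, each vertex $v$ of $\wt Y$ determines a subobject $[v]$ of $\omega$.

\begin{defn}
A cube $w$ of the tower $W$ is a cube of $\mathbf Z$ together with an isomorphism class of triples $(\alpha,\mu,\iota)$, where $\iota:\alpha\,\kappa(0,1)\,\mu\to\omega$ is a map of $\BB$. Its restriction to the subcube from $q$ to $q'$ is $(\alpha\kappa(0,q),\kappa(q',1)\mu,\iota)$.
\end{defn}

The vertices of $W$ are the subobjects of $\omega$ in $\U$. The least and the greatest are written $0$ and $1$. The vertex $w(q)$ at a dyadic point $q$ is represented by $\alpha\kappa(0,q)\to\omega$, and it increases strictly with $q$.

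\begin{lem}\label{W}\leavevmode
\begin{enumerate}
\item For a bipointed inclusion of schedules $G'\subset G$, every bipointed map $G'\to W_n$ extends uniquely to $G$.
\item $\P W(0,1)$ is weakly contractible.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{convex}, the directed paths from $q$ to $q'$ in $G$ have canonically isomorphic images in $\BB$. Denote them by $[q,q']$, and put $[G]=[0,1]$. An isomorphism $\iota:[G]\to\omega$ defines a bipointed map $G\to W_n$, taking the cube from $q$ to $q'$ to $([0,q],[q',1],\iota)$. We claim that this is a bijection between isomorphisms and bipointed maps. The claim implies (1), since $[G']=[G]$.

First let $G$ be a necklace, with diagonals $\kappa_1,\dots,\kappa_p$. Given a bipointed map, represent its cubes by $(\alpha_i,\mu_i,\iota_i)$, so that $\alpha_1=\mu_p=\varnothing$. Consecutive cubes share a vertex. We can thus change representatives, one after the other, so that $\alpha_{i+1}=\alpha_i\kappa_i$ and some isomorphism $\mu_i\cong\kappa_{i+1}\mu_{i+1}$ carries $\iota_i$ to $\iota_{i+1}$. Then $\iota_p$ defines the given map. If $\iota$ and $\iota'$ define the same map, then $\iota^{-1}\circ\iota'$ has the form $g_i\kappa_ig'_i$ for every $i$. By Proposition~\ref{B}(2) and induction, each $g_i$ is an identity. For $i=p$ this says $\iota=\iota'$.

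For general $G$, a bipointed map gives an isomorphism $[G]\to\omega$ on each cube chain of $G$, invariant under maps of chains. The category $\Ch(G;0,1)$ is connected and its chains cover $G$. The claim follows.

For (2), let $E_n$ be the covering of the level $n$ path space $\P Z$ whose fibre at $\gamma$ is $\BB(\gamma,\omega)$. The claim says that $\Ch(W_n;0,1)$ is the corresponding covering of the cube chain category of $Z$. By Theorem~\ref{chains}, $\P W_n(0,1)\to\P Z$ lifts to a weak equivalence $\P W_n(0,1)\to E_n$. These lifts commute with the transition maps. It suffices to check this on edge paths, which meet every component, and subdividing a chain does not change $\iota$. Finally $\varinjlim E_n$ is the universal covering of the component of $\omega$ in $\P\mathbf Z$. It is contractible by Proposition~\ref{B}(1).
\end{proof}

\begin{defn}
For a vertex $v$ of $\wt Y$ and a subobject $s$ of $\omega$, let $\Gamma(v,s)$ be the set of pairs $(\beta,m)$ where $m:u(v)\beta\to\omega$ is a map of $\U$ that extends $u(v)\to\omega$ and represents $s$. This set is nonempty if and only if $[v]\leq s$.

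A $k$-cube of the tower $V$ is a triple $(w,\varphi,g)$, where $w$ is a $k$-cube of $W$, $\varphi:D^k\to\wt Y$ is a simplicial map, and $g$ is an \emph{arbitrary} family of elements $g(q)\in\Gamma(\varphi(q),w(q))$.
\end{defn}

The sets $\Gamma(\wt x,0)$ and $\Gamma(\wt y,1)$ are singletons. They define vertices $0$ and $1$ of $V$.

\begin{lem}\label{unfold}
There is a map $V\to RY$ inducing a weak equivalence $\P V(0,1)\to\P RY(\bar x,\bar y)$.
\end{lem}

\begin{proof}
Fix $z,\varphi,\beta$ as in the definition of $RY$, and put $b_q=u(\varphi(q))\beta_q$. Multiplying $h_{qq'}$ on the left by $u(\varphi(q))$ gives an isomorphism $H_{qq'}:b_q\kappa(q,q')\to b_{q'}$. By Proposition~\ref{B}(2) and the definition of $\U$, this identifies the admissible families $h$ with the families $H$ such that:
\begin{enumerate}
\item[(i)] $H_{qq}=\id$ and $H_{qq''}=H_{q'q''}\circ(H_{qq'}\kappa(q',q''))$, so that $q\mapsto b_q$ is a functor to $\U$;
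\item[(ii)] the maps $[\beta_q,\id]:u(\varphi(q))\to b_q$ of $\U$ are natural in $q$.
\end{enumerate}

We show that a cube of $V$ is the same thing as a cube of $RY$ together with a map $m=[\mu,\theta]:b_1\to\omega$. Given the latter, let $m_q$ be the composite $b_q\to b_1\to\omega$. By (ii), the restrictions of the $m_q$ lift $\varphi$ to $\wt Y$. Put $g(q)=(\beta_q,m_q)$ and $w=(b_0,\mu,\theta\circ(H_{01}\mu))$.

Conversely, take $(w,\varphi,g)$ with $w=(\alpha,\mu,\iota)$ and $g(q)=(\beta_q,m_q)$. There is a unique isomorphism $\theta_q:\alpha\kappa(0,q)\to b_q$ over $\omega$. Put $H_{qq'}=\theta_{q'}\circ(\theta_q^{-1}\kappa(q,q'))$ and $m=m_1$. This does not depend on the representative of $w$, and (i) holds. Condition (ii) holds after composition with the monomorphism $m_{q'}$, so it holds. The two constructions are inverse, because $H$ is determined by the $H_{0q}$, and these are the $\theta_q$ for the representative of $w$ used in the first construction.

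Restriction to a subcube ending at $q$ replaces $m$ by $m_q$. So a cube chain from $\bar x$ to $\bar y$ has a unique lift ending at $1$, built from the last cube backwards. It starts at $0$, which is the only vertex over $\bar x$. The cube chain categories are thus isomorphic at each level, and Theorem~\ref{chains} applies.
\end{proof}

Choose $g_*(v,s)\in\Gamma(v,s)$ whenever $[v]\leq s$. Call a cube $(w,\varphi,g)$ \emph{idle} if $\varphi$ is constant at $\wt x$ and $g(q)=g_*(\wt x,w(q))$ for all $q$. Each cube of $W$ has exactly one idle lift.

\begin{defn}\label{idle}
Let $w$ be a cube of $W$, let $\Theta\subset D^k$ be upward closed, and suppose that $\varphi$ and $g$ are given on $\Theta$. Their \emph{idle extension} is the cube of $V$ over $w$ with simplicial map
\[D^k\longrightarrow\Delta^0\star\Theta\xrightarrow{\Delta^0\star\varphi}\Delta^0\star\wt Y\xrightarrow{\ \wt c\ }\wt Y\]
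and with $g(q)=g_*(\wt x,w(q))$ outside $\Theta$. The first map collapses the complement of $\Theta$ to the cone point.
\end{defn}

Idle extension commutes with restriction to subcubes. If the data on $\Theta$ are idle, so is the extension. Taking $\Theta=\{q\mid w(q)=1\}$, with value $\wt y$, gives a bipointed section $\sigma:W\to V$ of the projection.

The next lemma deforms all cube chains so that they begin with an idle cube.

\begin{lem}\label{start}
For $\ell\in\Ch(V_n;0,1)$ there are bipointed maps $f_\ell:\sd\ell\to V_{n+1}$, natural in $\ell$, with the following properties.
\begin{enumerate}
\item $f_\ell$ is idle on the cube where all coordinates of $\ell$ are at most $1/2$.
\item $|f_\ell|$ is homotopic to the given map $|\ell|\to|V_{n+1}|$, naturally in $\ell$, through bipointed maps preserving directed paths.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell^{(2)}$ be the necklace of level $n+1$ obtained by replacing each wire by two adjacent wires of the same cube, with the same label. There are two embeddings $i_0,i_1:\sd\ell\to\ell^{(2)}$. On each wire, $i_0(t)=(\min(2t,1),\max(2t-1,0))$, and $i_1$ is $i_0$ with its two coordinates exchanged. Define a monotone map $\rho$ from the dyadic points of $\ell^{(2)}$ to those of $\ell$, wire by wire, by
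\[\rho(t',t'')=t'/2\quad\text{if }t'<1,\qquad\rho(1,t'')=(1+t'')/2.\]
Then $\rho i_0=\id$ and $i_0\rho\leq\id$.

Extend the given map $(w,\varphi,g):\sd\ell\to V_{n+1}$ along $i_0$ as follows. Extend $w$ by Lemma~\ref{W}(1), and use the simplicial map $\varphi\rho$ on each cube. Keep $g$ on the image of $i_0$, and use $g_*(\varphi\rho(q),w(q))$ elsewhere. This element exists because $[\varphi\rho(q)]\leq w(i_0\rho(q))\leq w(q)$. The extension is natural in $\ell$.

Let $f_\ell$ be its restriction along $i_1$. On the cube in (1) we have $\rho i_1=0$, so this cube is idle. Linear interpolation between $i_0$ and $i_1$ gives (2).
\end{proof}

\begin{thm}\label{contr}
The simplicial set $\P RY(\bar x,\bar y)$ is weakly contractible.
\end{thm}

\begin{proof}
We show that each map $\P V_n(0,1)\to\P V(0,1)$ factors up to homotopy through $\sigma:\P W(0,1)\to\P V(0,1)$. By Lemmas~\ref{W}(2) and~\ref{unfold}, this proves the theorem.

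We may assume that $\Ch(V_n;0,1)$ is nonempty. All its chains have the length of $\omega$, hence the same number $N$ of wires. Put $\delta=1/(2N)$ and choose $M=2^r\geq2N+2$. We work over a simplex $\ell_0\to\dots\to\ell_p=\ell$, with barycentric coordinates $t=(t_0,\dots,t_p)$.

\medskip\noindent\emph{Step 1: times and heights.}
For a wire $a$, let $\xi_a^i$ be the position in $\ell_i$ of the cube containing $a$, and let $\eta_a^i$ be the position of $a$ among the coordinates of this cube. Both lie in $\{1,\dots,N\}$. Put $\xi_a=\sum_it_i\xi_a^i$ and $\eta_a=\sum_it_i\eta_a^i$. Then:
\begin{enumerate}
\item[(a)] If $a$ is in an earlier cube of $\ell$ than $b$, then $\xi_b-\xi_a\geq1$.
\item[(b)] If $a$ precedes $b$ in one cube of $\ell$ and $|\xi_a-\xi_b|\leq\delta$, then $\eta_b-\eta_a\geq1/2$.
\end{enumerate}
Assertion (a) is clear. For (b), let $\vartheta$ be the sum of the $t_i$ such that $a$ and $b$ lie in different cubes of $\ell_i$. The same wire comes first in all these $\ell_i$, so $\vartheta\leq|\xi_a-\xi_b|\leq\delta$. Hence $\eta_b-\eta_a\geq(1-\vartheta)-(N-1)\vartheta\geq1/2$.

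Let $\gamma_t$ be the path with domain $[0,2N+1]$ whose coordinate $a$ rises linearly from $0$ to $1$ during $[\xi_a,\xi_a+\delta]$. It lies in $\ell$ by (a). These paths define a weak equivalence $\Ch(V_n;0,1)\to\P V_n(0,1)$ by Lemma~\ref{carried}. By Lemma~\ref{start}(2), it remains to deform the family $f_\ell\circ\gamma_t$ into the image of $\sigma$. We do so at level $n+r$, where $f_\ell$ becomes a map $\sd^r\ell\to V_{n+r}$.

\medskip\noindent\emph{Step 2: free pieces.}
The wires of $\sd^r\ell$ are the \emph{pieces} $e=(a,j)$, with $1\leq j\leq M$. Call $e$ \emph{late} if $j>M/2$. Along $\gamma_t$ the piece $e$ runs during
\[I_e=[\xi_a+(j-1)\delta/M,\ \xi_a+j\delta/M].\]
Let $\xi=\min_a\xi_a$. Define the \emph{height} $\eta_e$ and the \emph{margin} $\varepsilon_e$ by
\[\eta_e=\eta_a+\frac{j}{4M}\max\Big(0,1-\frac{\xi_a-\xi}{\delta}\Big),\qquad
\varepsilon_e=\min\Big(\xi+\frac\delta2-\max I_e,\ \min_{e'\neq e}|\eta_e-\eta_{e'}|\Big).\]
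Both are continuous in $t$. Let $F_t=\{e\mid\varepsilon_e>0\}$ be the set of \emph{free} pieces. A free piece ends strictly before every late piece starts, and no other piece has its height.

We claim that $F_t$ is nonempty. Take $a$ with $\xi_a=\xi$. The pieces of $a$ have distinct heights, and $M/2-1\geq N$ of them end before $\xi+\delta/2$. Let $b\neq a$. If $\xi_b-\xi\leq\delta$, then $|\eta_a-\eta_b|\geq1/2$ by (a) and (b), so no piece of $b$ has the height of a piece of $a$. Otherwise all pieces of $b$ have the same height. The other wires therefore exclude at most $N-1$ pieces of $a$. This proves the claim.

The \emph{delays}
\[d_e=\max\Big(0,\ \frac{2\varepsilon_e}{\max_{e'}\varepsilon_{e'}}-1\Big)\]
are thus continuous in $t$, and their maximum is $1$. If $e\notin F_t$, then $d_e$ vanishes on a neighbourhood of $t$. For $\tau\in[0,1]$, let $\gamma_{t,\tau}$ be the path with domain $[0,2N+1]$, in the cube on all pieces, whose coordinate $e$ rises linearly during $I_e+\tau Nd_e$.

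\medskip\noindent\emph{Step 3: mapping the delayed paths to $V$.}
Write $e<_te'$ if $\max I_e<\min I_{e'}$, or if $e$ comes before $e'$ on the same wire. This is a partial order. For $F\subset F_t$, delete the relations $e<_te'$ with $e\in F$. The result is again a partial order. Let $G(t,F)$ be the associated complex.

Incomparable pieces have distinct heights. Indeed, either one of them is free, or their intervals meet and (a) and (b) apply. Ordering the coordinates of each cube by height therefore makes $G(t,F)$ a schedule. By (a) and (b), $G(t,\varnothing)$ is a precubical subset of $\sd^r\ell$. Also $G(t,F)\subset G(t,F')$ when $F\subset F'$. The subcomplex
\[\Theta_F=\{q\in G(t,F)\mid q_e=1\text{ for all }e\in F\}\]
is upward closed and is contained in $G(t,\varnothing)$.

Define $f_{t,F}:G(t,F)\to V_{n+r}$ as follows. Extend the $W$-component of $f_\ell$ from $G(t,\varnothing)$ by Lemma~\ref{W}(1). On each cube $C$, take the idle extension of the data of $f_\ell$ on $C\cap\Theta_F$. In particular $f_{t,\varnothing}$ is the restriction of $f_\ell$. We claim that
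\begin{equation}\label{agree}
f_{t,F'}\text{ restricts to }f_{t,F}\quad\text{whenever }F\subset F'\subset F_t.
\end{equation}
The $W$-components agree by uniqueness. Let $C$ be a cube of $G(t,F)$. If $C\cap\Theta_F=C\cap\Theta_{F'}$, there is nothing more to prove. Otherwise $C\cap\Theta_F$ is a cube of $G(t,\varnothing)$ on which some free coordinate is not identically $1$. This piece precedes all late pieces for $<_t$, so all late coordinates vanish on $C\cap\Theta_F$. By Lemma~\ref{start}(1), $f_\ell$ is idle there. Both maps are then idle on $C$, which proves \eqref{agree}.

Only pieces of $F_t$ are delayed, so $\gamma_{t,\tau}$ lies in $G(t,F_t)$. Put
\[\Lambda(t,\tau)=f_{t,F_t}\circ\gamma_{t,\tau}.\]

\medskip\noindent\emph{Step 4: continuity.}
Let $t'$ be close to $t$. Then $<_{t'}$ contains $<_t$, the set $F_{t'}$ contains $F_t$, and strict inequalities between heights persist. So $G(t',F_t)$ is a precubical subset of $G(t,F_t)$. By Lemma~\ref{W}(1), $f_{t,F_t}$ restricts to $f_{t',F_t}$. Moreover, the pieces delayed at $t'$ belong to $F_t$, so $\gamma_{t',\tau}$ lies in $G(t',F_t)$. Using \eqref{agree} at $t'$, we obtain
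\[\Lambda(t',\tau)=f_{t,F_t}\circ\gamma_{t',\tau}.\]
Hence $\Lambda$ is continuous. It is compatible with faces and degeneracies of the simplex, because $\xi_a$ and $\eta_a$ are, and because $f_\ell$ is natural. It is therefore a homotopy defined on all of $|\Ch(V_n;0,1)|$.

\medskip\noindent\emph{Step 5: the two ends.}
By \eqref{agree} with $F=\varnothing$, we have $\Lambda(t,0)=f_\ell\circ\gamma_t$.

For $\tau=1$, choose $e$ with $d_e=1$. This piece starts at time $N+1$ or later, after all pieces outside $F_t$ have ended. Let $C$ be the smallest cube containing a given point of $\gamma_{t,1}$. If $C$ meets $\Theta_{F_t}$, then $e$ has started at this point, so all coordinates outside $F_t$ equal $1$ on $C$. Thus $C\cap\Theta_{F_t}=C\cap\{1\}$. On $C$, the map $f_{t,F_t}$ is therefore $\sigma$ applied to its $W$-component. Hence $\Lambda(-,1)$ factors through $\sigma$.
\end{proof}

\section{Path spaces of the buffered nerve}\label{s-path}

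\begin{thm}\label{key}
Let $Y$ be a quasi-category with a cocycle. For all vertices $x,y$, the map $\epsilon$ induces a weak equivalence
\[\C_{>0}TRY(\bar x,\bar y)\longrightarrow\C_{>0}Y(x,y).\]
\end{thm}

\begin{proof}
For $m\geq0$, let $Y^{[m]}=Y\times_{Y^{\Delta^m}}(Y_{x/})^{\Delta^m}$, with the cocycle induced from $Y$. The lifts of a map $S\to Y$ to $Y^{[m]}$ are the $m$-simplices of $\Map_Y(S,Y_{x/})$. Since $Y_{x/}\to Y$ is a left fibration, evaluation at $0\in\Delta^m$ is a trivial fibration $Y^{[m]}\to Y_{x/}$. So $Y^{[m]}$ is a quasi-category, and the vertex $x_m$ constant at the degenerate edge of $x$ is initial.

Let $J_m$ be the set of vertices $f$ of $Y^{[m]}$ over $y$ such that the edges $x_m\to f$ have positive length. These data are simplicial in $m$. Taking diagonals gives a commutative square
\[\begin{array}{ccc}
\diag\coprod_{f\in J_m}\C_{>0}TRY^{[m]}(\bar x_m,\bar f)&\longrightarrow&\diag\coprod_{f\in J_m}\C_{>0}Y^{[m]}(x_m,f)\\[2pt]
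\big\downarrow&&\big\downarrow\\[2pt]
\C_{>0}TRY(\bar x,\bar y)&\longrightarrow&\C_{>0}Y(x,y).
\end{array}\]
All summands in the top row are weakly contractible. On the left this is Theorem~\ref{contr} with Proposition~\ref{chi}, and on the right it holds because $x_m$ is initial. So the top map is a weak equivalence. It remains to treat the vertical maps.

Let $S$ be a finite string of bounded posets, each glued by its greatest element to the least element of the next. The inclusion of its first vertex is left anodyne. Consider a map $S\to Y$ of positive length, from $x$ to $y$. Its lifts to $Y^{[m]}$ starting at $x_m$ end in $J_m$, and as $m$ varies they form a contractible Kan complex.

By \cite[Section~5]{DS}, $\C Y(x,y)$ is naturally weakly equivalent to the category of strings of simplices in $Y$ from $x$ to $y$. In this model, the right vertical map is the projection from the homotopy colimit of the complexes of lifts. These are contractible, so it is a weak equivalence.

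For the left vertical map, the proof of Proposition~\ref{chi} and Theorem~\ref{chains} allow us to work at a fixed level and with cube chain categories. A lift to $RY^{[m]}$ of a cube chain $\ell$ of $RY$ is exactly a lift of $T\ell\to Y$ to $Y^{[m]}$. Since $T\ell$ is a string of bounded posets, the same argument applies.
\end{proof}

\section{Comparison of automata and flows}\label{s-main}

\begin{thm}\label{main}
The functor $\Phi:\HDA\to\Flow/\Br$ has an inverse up to natural zigzags of weak equivalences, and this inverse preserves weak equivalences. Consequently $\Phi$ induces an equivalence of the $\infty$-categorical localizations.
\end{thm}

\begin{proof}
The second assertion follows from the first by \cite[Section~3]{DK}.

We first replace $\Flow/\Br$ by the category of Kan flows over $B$. For a flow $X$ over $\Br$, let $X'=X\times_{\Br}\Br^{[0,1]}$ be the mapping path flow. Let $X^\flat$ be the pullback of $\mathrm{Sing}\,X'\to\mathrm{Sing}\,\Br$ along the weak equivalence $B\to\mathrm{Sing}\,\Br$. On path spaces we pull back a Kan fibration, so $X^\flat$ is a Kan flow. There are natural weak equivalences $|X^\flat|\to X'\leftarrow X$ over $\Br$. For a Kan flow $X$ over $B$, there is a natural weak equivalence $X\to|X|^\flat$ over $B$. It therefore suffices to invert $(K,A)\mapsto\P K|_A$.

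Let $X$ be a Kan flow over $B$, with set of states $A$. The quasi-category $Y=\N(X^+)$ carries a cocycle. Identify each $x\in A$ with $\bar x$, and put
\[\Psi(X)=(RY,A).\]
The map $\chi$, the maps \eqref{hat} and the counit give a natural zigzag over $B$:
\[\P RY|_A\longleftarrow\C_{>0}TRY|_A\longrightarrow\C_{>0}\widehat Y|_A\longleftarrow\C_{>0}Y\longrightarrow X.\]
The first map is a weak equivalence by Proposition~\ref{chi}, the third by Lemma~\ref{comma}, and the last because $X$ is Kan. The second is one by Theorem~\ref{key} and Lemma~\ref{comma}, since its composite with the projection to $Y$ is $\epsilon$. Applying $|-|^\flat$ turns this into a zigzag of Kan flows. So $\Psi$ preserves weak equivalences and is an inverse on one side.

Now let $(K,A)$ be a dyadic automaton, and put $Y=\N((\P K)^+)$. The adjoint $TK\to Y$ of $\chi$ is a map over $\cB$. Together with empty buffers and $h=\id$, it defines a natural map $K\to RY$. We obtain a natural zigzag
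\[(K,A)\longrightarrow(RY,A)\longleftarrow\Psi(\P K|_A).\]
The composite
\[\C_{>0}TK|_A\longrightarrow\C_{>0}TRY|_A\longrightarrow\C_{>0}Y|_A\longrightarrow\P K|_A\]
is $\chi$. Its last two maps are weak equivalences, by Theorem~\ref{key} and because $\P K$ is Kan. By Proposition~\ref{chi}, $(K,A)\to(RY,A)$ is thus a weak equivalence. The same two maps identify the flow of $\Psi(\P K|_A)$ with $\P K|_A$, so the other map of the zigzag is a weak equivalence by naturality.
\end{proof}

Since $\Br$ is fibrant, the localization of $\Flow/\Br$ is the slice over $\Br$ of the localization of $\Flow$ \cite[Section~7.6]{Cis}. Below, $\Map$ denotes mapping spaces in the localizations.

\begin{cor}
For dyadic automata $K$ and $K'$, there is a homotopy fibre sequence
\[\Map_{\HDA}(K,K')\longrightarrow\Map_{\Flow}(\Phi K,\Phi K')\longrightarrow\Map_{\Flow}(\Phi K,\Br)\]
over the structure map of $\Phi K$. The first map has homotopy discrete fibres. The space of dyadic automata equipped with an equivalence from their flow to a given flow $X$ is the $1$-type $\Map_{\Flow}(X,\Br)$.
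\end{cor}

\begin{proof}
By Theorem~\ref{main}, we only need to see that $\Map_{\Flow}(X,\Br)$ is a $1$-type. Flows are generated under homotopy colimits by the point and the directed segment. For these, the mapping space is a point and the path space of $\Br$ respectively. Both are $1$-types, and $1$-types are closed under homotopy limits.
\end{proof}

Write $\pi_0X$ for the semicategory of path components of a flow $X$. A \emph{duration} on $X$ is a function from the maps of $\pi_0X$ to the positive dyadic numbers that takes composition to addition.

\begin{cor}\label{clock}
A flow $X$ is weakly equivalent to the flow of a dyadic automaton if and only if it has a duration. This is always the case if $X$ has finitely many states and no loop. If $\pi_0X$ is finitely generated, it is the case if and only if no nonempty sum of loops of $X$ vanishes in $H_1((\pi_0X)^+;\mathbb Q)$.
\end{cor}

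\begin{proof}
Length is a duration on the flow of an automaton. Conversely, let $S\subset\mathbf Z$ be the tower which has, at each level, one vertex and one edge with a fixed label. Make its vertex observable. The path components of $\Phi S$ are contractible and are indexed by their lengths. So length is a trivial q-fibration from $\Phi S$ to the discrete flow of positive dyadic numbers. A duration then lifts to a map $X^{cof}\to\Phi S\to\Br$ from a cofibrant replacement, and Theorem~\ref{main} applies.

If $X$ has finitely many states and no loop, number the states increasingly along paths and take differences.

Suppose that $\pi_0X$ is generated by a finite graph with set of edges $E$. Let $Q\subset\mathbb Q^E$ be spanned by the differences of words that are equal in $\pi_0X$. Then $H_1$ is the quotient of the space of cycles by $Q$. Up to clearing denominators, a duration is a vector with positive entries orthogonal to $Q$. By Stiemke's lemma, such a vector exists if and only if $Q$ contains no nonzero vector with nonnegative entries. The nonnegative integral cycles are exactly the sums of loops.
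\end{proof}

Braids play no role for subsets of one schedule. Examples are the state spaces of loop-free semaphore programs drawn in a common grid.

\begin{cor}
Let $L$ and $L'$ be precubical subsets of a schedule $G$, and let $A$ be a set of vertices of both. If their flows on $A$ are linked by a zigzag of weak equivalences fixing $A$, then $(L,A)$ and $(L',A)$ are linked by a zigzag of weak equivalences of dyadic automata.
\end{cor}

\begin{proof}
By Lemma~\ref{convex}, $\Phi(G,A)$ is weakly equivalent to the flow of the strict order on $A$. A map to the latter is determined by its effect on states. So the given equivalence lies over $\Phi(G,A)$ up to homotopy, hence over $\Br$.
\end{proof}

\begin{exa}
In general the braids cannot be omitted. Use one label, and glue two squares along their boundaries, either identically or after exchanging the two coordinates. Make the extreme vertices observable. The two automata have isomorphic flows, with a path space homotopy equivalent to a circle. This circle gives the trivial braid in the first case, and the full twist on two strands in the second. Doubling multiplies the exponent sum of a braid by $4$, so the full twist is nontrivial in $\BB$. The two automata are therefore not weakly equivalent.
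\end{exa}

\end{document}
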